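# The minimax learning rates of quantum Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical Ising model on $d$ spins can be learned from $n$ samples at the minimax total variation rate $\min\{1,\sqrt{d^2/n}\}$. We prove that a transverse field, which adds only $d$ parameters, changes the rate in trace distance to $\min\{1,\sqrt{d^3/n}\}$. This is also the optimal rate for the Gibbs states of all two-local Hamiltonians, with no restriction on the temperature, and for their ground states, with no restriction on the spectral gap. On the square lattice the optimal rate is $\min\{1,\sqrt{d^2/n}\}$. We also determine the effect of low temperature: once the inverse temperature $\beta$ is polynomially large, the optimal rate for graphs with $m\ge d$ edges is $\min\{1,\sqrt{m\min\{d,\log\beta\}/n}\}$.

## 1. Introduction

The transverse-field Ising model is the basic model of a quantum magnet. Its spins are qubits placed on the vertices of a graph. Neighbors interact along one axis, as in the classical model, and each spin also feels a field along a perpendicular axis. The model is central to the theory of quantum phase transitions and to quantum annealing. In machine learning it is known as the quantum Boltzmann machine [1].

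At thermal equilibrium the model is described by a density matrix, its *Gibbs state*. Suppose that we may measure $n$ copies of an unknown Gibbs state. How accurately can we estimate it in trace distance, the quantum form of total variation distance? For classical Ising models on a graph with $d$ vertices and $m$ edges, Devroye, Mehrabian, and Reddad [20] showed that the answer is of order $\sqrt{(m+d)/n}$, however strong the interactions are. They found the same rate for normal graphical models. In both cases, the sample complexity is proportional to the number of parameters.

We show that quantum Ising models can also be learned from polynomially many copies, uniformly over all interaction strengths. However, counting parameters gives the wrong answer. The sample complexity can be as large as the number of parameters *times the number of spins*, and it is never larger.

### 1.1. Main results

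Let $G=([d],E)$ be a graph, and write $X_i,Y_i,Z_i$ for the Pauli matrices on qubit $i$. The Gibbs state of a Hermitian matrix $H$ is $\rho_H=e^{-H}/\operatorname{tr}e^{-H}$. Let $\mathcal T_G$ be the class of Gibbs states of the *transverse-field Ising Hamiltonians*
$$
H=\sum_{\{i,j\}\in E}w_{ij}Z_iZ_j+\sum_{i=1}^d h_iZ_i+\sum_{i=1}^d g_iX_i,\qquad w_{ij},h_i,g_i\in\mathbb R .
$$
Let $\mathcal Q_G\supseteq\mathcal T_G$ be the class of Gibbs states of all *two-local Hamiltonians* on $G$. These are the real linear combinations of the $3d+9m$ nontrivial Pauli products supported on a vertex or an edge. Minimax rates are defined in Section 2.

**Theorem 1.1 (Main result for learning Gibbs states).** *For every graph $G$ with $d$ vertices and $m$ edges, the minimax rates of $\mathcal T_G$ and $\mathcal Q_G$ are $O(\min\{1,\sqrt{(m+d)d/n}\})$. Moreover:*

*(i) If $G$ is complete, both rates are $\Theta(\min\{1,\sqrt{d^3/n}\})$.*

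*(ii) If $G$ is the $\sqrt d\times\sqrt d$ grid, both rates are $\Theta(\min\{1,\sqrt{d^2/n}\})$.*

All implied constants in this paper are absolute. In both cases, the sample complexity is $d$ times its classical value. The same phenomenon occurs at zero temperature.

**Theorem 1.2 (Main result for learning ground states).** *The class of pure states that are the unique ground state of some two-local Hamiltonian on $d$ qubits has minimax rate $\Theta(\min\{1,\sqrt{d^3/n}\})$. So does the subclass arising from transverse-field Ising Hamiltonians.*

We next show how the extra factor builds up as the system is cooled. Let $\mathcal T_G(\beta)$ and $\mathcal Q_G(\beta)$ be the subclasses in which every coefficient has absolute value at most $\beta$. Thus $\beta$ plays the role of the inverse temperature. Let $\mathcal Q_{d,m}(\beta)$ be the union of $\mathcal Q_G(\beta)$ over all graphs with $d$ vertices and $m$ edges, which corresponds to an unknown graph.

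**Theorem 1.3.** *Let $d\le m\le\binom d2$ and $1\le\beta\le\infty$, and put*
$$
\varepsilon_n=\min\left\{1,\sqrt{\frac{m\min\{d,\log(\beta dn)\}}{n}}\right\}.
$$
*The minimax rate of $\mathcal Q_{d,m}(\beta)$ is $O(\varepsilon_n)$. There is an absolute constant $c$ such that, if $\beta\ge(dn)^c$, then $\mathcal T_G(\beta)$ has minimax rate $\Omega(\varepsilon_n)$ for some graph $G$ with $d$ vertices and $m$ edges.*

On the complete graph, a small error $\varepsilon$ therefore takes $\Theta(d^2\min\{d,\log\beta\}/\varepsilon^2)$ copies whenever $\beta$ exceeds a fixed power of $d/\varepsilon$.

The temperature-free upper bounds come from a general theorem that makes no use of locality.

**Theorem 1.4.** *Let $\mathcal V$ be a $p$-dimensional real vector space of Hermitian $D\times D$ matrices. The closure of $\{\rho_H:H\in\mathcal V\}$ has minimax rate $O(\sqrt{p\log(D)/n})$.*

Our results also have a consequence for ordinary density estimation. Measuring every $Z_i$ turns a state into a distribution on $\{-1,1\}^d$. For a state in $\mathcal T_G$, this is the output distribution of a quantum Boltzmann machine with no hidden units.

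**Corollary 1.5.** *If $G$ is complete and $n\le2^d$, this class of distributions has minimax total variation rate $\Theta(\min\{1,\sqrt{d^3/n}\})$.*

Section 2 collects definitions and standard tools. Section 3 proves Theorem 1.4 and the upper bounds that follow from it. Section 4 proves all the lower bounds, and Section 5 completes Theorem 1.3. Section 6 lists open problems.

### 1.2. Related work

The classical upper bounds in [20] use Yatracos' method [19], which evaluates many tests on one sample. Incompatible quantum tests cannot be evaluated on the same copies, so that argument does not transfer. The lower bounds in [20] do transfer, since classical Ising models are the case $g_i=0$. On the complete graph they show that $\Omega(d^2/\varepsilon^2)$ copies are needed.

The closest quantum work is by Bluhm, Caro, Escudero Gutiérrez, Oufkir, and Rouzé [12]; see also [11]. They learn two-local Gibbs states from $\widetilde O(d^4\beta^2/\varepsilon^4)$ copies, measured one at a time. With joint measurements, one can discretize the coefficients and apply quantum hypothesis selection [3]. Using the recent shadow tomography bounds of [22, 25], this takes $O(d^4\log^2(\beta d/\varepsilon)/\varepsilon^2)$ copies. Both bounds diverge as $\beta\to\infty$. The only temperature-free bound that we know of is the $O(4^d/\varepsilon^2)$ of full tomography [29]; see also [23].

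A larger literature estimates the coefficients of the Hamiltonian, usually at bounded degree and fixed temperature [2, 4, 16, 24]. That task can require a number of copies exponential in $\beta$ [24]. Estimating the state is a different problem, since very different Hamiltonians may have almost the same Gibbs state.

Our upper bound rests on a quantum version of the metric dimension bound of Le Cam [27] and Birgé [10]. Its proof combines square roots of likelihoods, in the spirit of Barron and Cover [5], with averaging over the sample size, as in Yang and Barron [33]. We use the logarithmic measurement of Beigi and Tomamichel [7] and Petz's operator method [30]. Related entropy inequalities appear in [8].

Our lower bound uses *bit extraction*, which is known to make the VC-dimension of a neural network exceed its number of weights [6, 26]. Storing data in the digits of a coupling also appears in Hamiltonian complexity [18], as do perturbative gadgets for the transverse-field model [14]. The additional difficulty here is that the learner sees every qubit. The qubits that extract the bits must therefore reveal almost nothing about them.

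## 2. Preliminaries

A *state* on $\mathbb C^D$ is a positive semidefinite matrix of trace one. A unit vector $\psi$ is identified with the state $\psi\psi^*$, and we write $\langle O\rangle_\psi=\psi^*O\psi$. The operator and trace norms are $\|\cdot\|$ and $\|\cdot\|_1$. The *trace distance* is $\operatorname{TV}(\rho,\sigma)=\|\rho-\sigma\|_1/2$. For diagonal states it is the total variation distance.

A *measurement* is a finite family of positive semidefinite matrices $M_j$ summing to $I$. On the state $\omega$, it returns $j$ with probability $\operatorname{tr}(\omega M_j)$. An *estimator* $\hat\rho$ measures $\rho^{\otimes n}$ and assigns a state to each outcome. The *minimax rate* of a class $\mathcal F$ is
$$
\mathcal R_n(\mathcal F)=\inf_{\hat\rho}\sup_{\rho\in\mathcal F}\mathbf E\operatorname{TV}(\hat\rho,\rho).
$$

Moving each member of a class by at most $\zeta$ in trace distance changes $\mathcal R_n$ by at most $(n+1)\zeta$. In particular, a class and its closure have the same rate. For diagonal states, $\mathcal R_n$ is the classical minimax rate: any measurement can be simulated from classical samples, and replacing $\hat\rho$ by its diagonal does not increase the error.

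A set of states is *$\varepsilon$-separated* if its pairwise distances exceed $\varepsilon$. We say that $\mathcal F$ has *metric dimension at most $\Delta$ at scale $\varepsilon$* if, for every integer $k\ge2$, every $\varepsilon$-separated subset of $\mathcal F$ lying in a ball of radius $k\varepsilon$ has at most $k^\Delta$ elements. We bound metric dimensions with the following result.

**Lemma 2.1 (Warren [32]; see also [21]).** *Given $s\ge v$ real polynomials of degree at most $\ell\ge1$ in $v$ variables, their vector of signs takes at most $(8e\ell s/v)^v$ values in $\{-1,0,1\}^s$.*

For the lower bounds we need two standard facts.

**Lemma 2.2 (Fano's lemma [34]).** *Let $\mathcal F$ be a finite class of distributions with pairwise $L^1$-distances at least $\alpha$ and pairwise KL-divergences at most $\kappa$. Then*
$$
\mathcal R_n(\mathcal F)\ge\frac\alpha4\left(1-\frac{n\kappa+\log2}{\log|\mathcal F|}\right).
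$$

**Lemma 2.3.** *For $q\ge13$ there is $\mathcal S\subseteq\{-1,1\}^q$ with $|\mathcal S|\ge2^{q/11}$ such that, for all distinct $s,s'\in\mathcal S$, at least $q/13$ coordinates satisfy $s_x>s'_x$.*

*Proof.* The Gilbert–Varshamov bound, as stated in [20, Section 3.2], gives $2^{\ell/5}$ words of length $\ell=\lfloor q/2\rfloor$ at pairwise Hamming distance at least $\ell/6$. Replace each word $w$ by $(w,-w)$, and append a $1$ if $q$ is odd. ∎

We now list the matrix facts that we use; see [9]. The square root and the logarithm are operator monotone, and the logarithm is operator concave. Hence, if $S$ and $S+T$ are positive definite and $V$ is an isometry,
$$
V^*(\log S)V\preceq\log(V^*SV),\tag{1}
$$
$$
\log(S+T)\preceq\log S+\int_0^\infty(S+uI)^{-1}T(S+uI)^{-1}\,du.\tag{2}
$$

For any matrix $T$, define
$$
Q_T(A,B)=\operatorname{tr}(T^*A^{1/2}TB^{1/2}),\qquad A,B\succeq0 .
$$
This function is increasing in each argument, and it is jointly concave by Lieb's theorem [28]. Since it is homogeneous of degree one, it is also superadditive.

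Pinsker's inequality, applied in both directions, gives $\|\rho_H-\rho_{H'}\|_1^2\le\operatorname{tr}[(\rho_H-\rho_{H'})(H'-H)]$. Therefore
$$
\|\rho_H-\rho_{H'}\|_1\le\|H-H'\|.\tag{3}
$$

The *gap* of a Hermitian matrix is the difference between its two smallest eigenvalues, counted with multiplicity. If the gap is positive, the matrix has a unique *ground state*, up to a phase that we choose as convenient. If the gap is at least $\gamma$, then a Hermitian perturbation of norm $\zeta\gamma\le\gamma/4$ leaves a gap of at least $\gamma/2$ and moves the ground state by $O(\zeta)$.

Finally, $N_i=(I-Z_i)/2$ is the projection onto the value $1$ of qubit $i$, and $|\mathbf 0\rangle$ is the all-zero basis vector. The symbols $c,c_0,c_1,\dots$ are positive absolute constants whose values may change between statements.

## 3. Learning quantum exponential families

Theorem 1.4 is proved in two steps. We first show that metric dimension controls the minimax rate for quantum states. We then bound the metric dimension of a family of Gibbs states at every scale.

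### 3.1. From metric dimension to risk

**Theorem 3.1.** *Let $\Delta\ge1$ and $\varepsilon=\sqrt{\Delta/n}$. If a class $\mathcal F$ of positive definite states has metric dimension at most $\Delta$ at scale $\varepsilon$, then $\mathcal R_{2n}(\mathcal F)\le6\varepsilon$.*

Let $\{\sigma_j\}$ be a maximal $\varepsilon$-separated subset of $\mathcal F$. It is finite, and our estimator will output one of its elements. The measurements with this outcome set form a compact convex set, on which the risk is linear. By the minimax theorem, it suffices to achieve Bayes risk at most $6\varepsilon$ for each finitely supported prior on $\mathcal F$.

Fix such a prior, and let $\rho$ be drawn from it. Give $\rho$ a label $L$ with $\operatorname{TV}(\rho,\sigma_L)\le\varepsilon$, and discard labels of probability zero. Define
$$
\omega_{j,t}=\mathbf E\{\rho^{\otimes t}\mid L=j\},\qquad
\tau_{ij}=(\operatorname{TV}(\sigma_i,\sigma_j)-2\varepsilon)_+,\qquad
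\kappa_{ij}=e^{-\tau_{ij}^2/2}.
$$
The next lemma says that one more copy contracts the affinity between two labels. It holds for every $T$, and will therefore yield an operator inequality.

**Lemma 3.2.** *For all labels $i,j$, all $t\ge0$, and every matrix $T$ on $t$ copies,*
$$
Q_{T\otimes I}(\omega_{j,t+1},\omega_{i,t+1})\le\kappa_{ij}\,Q_T(\omega_{j,t},\omega_{i,t}).
$$

*Proof.* On the last copy, work in an eigenbasis of $\sigma_i-\sigma_j$. Let $P$ be the projection onto its positive eigenspaces, so that $\operatorname{tr}P(\sigma_i-\sigma_j)=\operatorname{TV}(\sigma_i,\sigma_j)$.

The left side is unchanged if both arguments are conjugated by $I\otimes U$, where $U$ is a diagonal sign matrix. Averaging over $U$ and using concavity bounds it by $\sum_xQ_T(A_x,B_x)$, where
$$
A_x=\mathbf E\{\rho_{xx}\,\rho^{\otimes t}\mid L=j\},\qquad
B_x=\mathbf E\{\rho_{xx}\,\rho^{\otimes t}\mid L=i\}.
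$$
Put $\lambda=2\tau_{ij}$ and $u_x=e^{\lambda P_{xx}}$. By superadditivity,
$$
\sum_xQ_T(A_x,B_x)=\sum_xQ_T(u_xA_x,u_x^{-1}B_x)\le Q_T\Big(\sum_xu_xA_x,\sum_xu_x^{-1}B_x\Big).
$$
Hoeffding's lemma, applied to the diagonal of each $\rho$, gives
$$
\sum_xu_xA_x\preceq e^{\lambda(\operatorname{tr}P\sigma_j+\varepsilon)+\lambda^2/8}\,\omega_{j,t},\qquad
\sum_xu_x^{-1}B_x\preceq e^{-\lambda(\operatorname{tr}P\sigma_i-\varepsilon)+\lambda^2/8}\,\omega_{i,t}.
$$
The two scalar factors have product $\kappa_{ij}^2$. Monotonicity of $Q_T$ finishes the proof. ∎

*Proof of Theorem 3.1.* Set
$$
S_t=\sum_j\omega_{j,t}^{1/2},\qquad
M_{j,t}=\int_0^\infty(S_t+uI)^{-1}\omega_{j,t}^{1/2}(S_t+uI)^{-1}\,du .
$$
The matrices $M_{j,t}$ are positive semidefinite and sum over $j$ to $I$. The estimator draws $t$ uniformly from $\{n,\dots,2n-1\}$, applies this measurement to $t$ copies, and returns $\sigma_J$, where $J$ is the outcome.

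Fix a label $i$. Write $\xi_t=\omega_{i,t}^{1/2}$, and consider the potential
$$
\Psi_t=\operatorname{tr}\big[\omega_{i,t}(\log S_t-\log\xi_t)\big].
$$
Since $S_t\succeq\xi_t$, we have $\Psi_t\ge0$.

Give the matrices on $t$ copies the inner product $\langle A,B\rangle=\operatorname{tr}A^*B$, so that $\xi_t$ is a unit vector. For $S\succ0$, let $\mathcal D_t(S)$ be the positive definite operator $A\mapsto SA\xi_t^{-1}$ on this space. Left and right multiplications commute, so
$$
\langle\xi_t,\log\mathcal D_t(S)\,\xi_t\rangle=\operatorname{tr}\big[\omega_{i,t}(\log S-\log\xi_t)\big].\tag{4}
$$
We also have
$$
\langle T\xi_t,\mathcal D_t(\omega_{j,t}^{1/2})\,T\xi_t\rangle=Q_T(\omega_{j,t},\omega_{i,t}).\tag{5}
$$
Jensen's inequality, followed by $n$ applications of Lemma 3.2 with $T=I$, gives
$$
\Psi_n\le\log\sum_jQ_I(\omega_{j,n},\omega_{i,n})\le\log\sum_j\kappa_{ij}^n.\tag{6}
$$

We now compare consecutive potentials. Define $V(T\xi_t)=(T\otimes I)\xi_{t+1}$. This is an isometry, because tracing out the last copy of $\omega_{i,t+1}$ gives $\omega_{i,t}$. It maps $\xi_t$ to $\xi_{t+1}$. By (5) and Lemma 3.2,
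$$
V^*\mathcal D_{t+1}(S_{t+1})V\preceq\mathcal D_t\Big(\sum_j\kappa_{ij}\omega_{j,t}^{1/2}\Big).
$$
Using (1), monotonicity of the logarithm and (4), and then (2), we obtain
$$
\begin{aligned}
\Psi_{t+1}&\le\operatorname{tr}\Big[\omega_{i,t}\Big(\log\sum_j\kappa_{ij}\omega_{j,t}^{1/2}-\log\xi_t\Big)\Big]\\
&\le\Psi_t-\sum_j(1-\kappa_{ij})\operatorname{tr}(\omega_{i,t}M_{j,t}).
\end{aligned}
$$
Sum over $n\le t<2n$. By (6) and $\Psi_{2n}\ge0$,
$$
\mathbf E\{1-\kappa_{iJ}\mid L=i\}\le\frac1n\log\sum_j\kappa_{ij}^n .
$$

Group the labels $j$ according to the least integer $k\ge2$ with $\operatorname{TV}(\sigma_i,\sigma_j)\le k\varepsilon$. Since $n\varepsilon^2=\Delta\ge1$,
$$
\sum_j\kappa_{ij}^n\le\sum_{k\ge2}k^\Delta e^{-\Delta(k-3)_+^2/2}
\le\Big(\sum_{k\ge2}ke^{-(k-3)_+^2/2}\Big)^\Delta\le e^{9\Delta/4}.
$$
As $1-\kappa_{ij}\ge\tau_{ij}^2/4$, it follows that $\mathbf E\tau_{LJ}^2\le9\varepsilon^2$. Finally, $\operatorname{TV}(\rho,\sigma_J)\le3\varepsilon+\tau_{LJ}$, so the Bayes risk is at most $6\varepsilon$. ∎

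### 3.2. Proof of Theorem 1.4

We may assume $p\ge1$ and $D\ge2$.

**Proposition 3.3.** *For all $\varepsilon>0$ and $k\ge2$, an $\varepsilon$-separated subset of $\{\rho_H:H\in\mathcal V\}$ lying in a ball of radius $k\varepsilon$ has at most $(kD)^{cp}$ elements.*

Thus the metric dimension is $O(p\log D)$ at every scale, and Theorem 1.4 follows from Theorem 3.1.

To prove the proposition, we replace the exponential by a rational function whose degree does not depend on $\varepsilon$. This is possible because the spectra of the states in a small ball lie in a few short intervals. We use a form of Shepard interpolation [31].

**Lemma 3.4.** *Let $\Lambda$ be a finite nonempty set of positive integers. There are real polynomials $P,Q$ of degree at most $6|\Lambda|$, with $Q>0$ on $\mathbb R$, such that $R=P/Q$ satisfies*
$$
|R(\log y)-y|\le c_0\qquad\text{whenever }y>0\text{ and }\lceil y\rceil\in\Lambda .
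$$

*Proof.* Let
$$
R(a)=\frac{\sum_{\ell\in\Lambda}\ell\,w_\ell(a)}{\sum_{\ell\in\Lambda}w_\ell(a)},\qquad
w_\ell(a)=\ell^{-3}(a-\log\ell)^{-6}.
$$
Clearing denominators gives polynomials of the required form, and $R(\log\ell)=\ell$ for $\ell\in\Lambda$.

Now let $y$ be a noninteger with $k=\lceil y\rceil\in\Lambda$. Put $v_\ell=\ell\log^2(y/\ell)$, so that $w_\ell(\log y)=v_\ell^{-3}$. We claim that $v_k/v_\ell\le24/j$ whenever $j=|\ell-k|\ge2$. If $k=1$, the ratio is at most $1/\ell$. If $k\ge2$, then $v_k\le4/k$ and $|\log(y/\ell)|\ge j/(2\max\{k,\ell\})$, so
$$
\frac{v_k}{v_\ell}\le\frac{16\max\{k,\ell\}}{j^2\min\{k,\ell\}}\le\frac{16(1+j)}{j^2}\le\frac{24}j .
$$
Consequently $|R(\log y)-k|\le1+2\sum_{j\ge2}j(24/j)^3$, which is an absolute constant. ∎

*Proof of Proposition 3.3.* Let $\sigma$ be the center of the ball, and put $\delta=\varepsilon/((c_0+1)D)$. For a Gibbs state $\rho$ in the ball, the matrix $A=\log(\rho/\delta)$ belongs to $\mathcal V+\mathbb RI$, a space of dimension at most $p+1$.

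By Weyl's inequality, each eigenvalue of $\rho/\delta$ is within $O(kD)$ of an eigenvalue of $\sigma/\delta$. The ceilings of these eigenvalues therefore lie in a set $\Lambda$ of size $O(kD^2)$ that does not depend on $\rho$. Lemma 3.4 gives
$$
\|R(A)-\rho/\delta\|\le c_0 .\tag{7}
$$

We have $R(A)=P(A)\operatorname{adj}(Q(A))/\det Q(A)$. The denominator is positive. Both it and the entries of the numerator are polynomials of degree $O(kD^3)$ in the coordinates of $A$.

By (7), the real and imaginary parts of each entry of $R(A)$ lie in fixed intervals of length $O(kD)$. Cover each interval by a grid of mesh $1/D$, and compare the corresponding part with every grid point. These comparisons are given by the signs of $O(kD^4)$ real polynomials of degree $O(kD^3)$. By Lemma 2.1, they have at most $(kD)^{cp}$ joint outcomes.

If $\rho$ and $\rho'$ give the same outcome, then $\|R(A)-R(A')\|\le\sqrt2$. By (7), $\|\rho-\rho'\|\le2(c_0+1)\delta$, and hence $\operatorname{TV}(\rho,\rho')\le\varepsilon$. So the members of an $\varepsilon$-separated set all give different outcomes. ∎

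### 3.3. Proof of the upper bounds in Theorems 1.1 and 1.2 and Corollary 1.5

For Theorem 1.1, apply Theorem 1.4 with $p=3d+9m$ and $D=2^d$. This also covers Theorem 1.2, since a unique ground state of $H$ is the limit of $\rho_{tH}$ as $t\to\infty$.

For Corollary 1.5, take $\varepsilon=1/(2n)$ and $k=2n$ in Proposition 3.3. When $n\le2^d$, this gives an $\varepsilon$-net of size $e^{O(d^3)}$. The diagonals of its members form an $\varepsilon$-net of the measured distributions. The minimum distance estimate over this net [19, Chapter 7] has risk $O(\sqrt{d^3/n})$. ∎

## 4. Learning transverse-field Ising models

The lower bounds come from one construction. It shows that, with $O(AB+K)$ couplings, a model can raise or lower the probability of each of $ABK$ configurations independently.

**Proposition 4.1.** *There is $c_0>0$ with the following property. Let $A,B,K$ be positive integers and $\mathcal X=[A]\times[B]\times[K]$. There are a graph $G=G(A,B,K)$, with at most $A+3B+3K$ vertices and at most $11AB+8K$ edges, and distinct standard basis vectors $|x\rangle$, $x\in\mathcal X$, such that the following holds.*

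*Let $0<\delta\le1$ and $0<\eta\le\min\{c_0^K,1/A,1/B\}$. For every $s\in\{-1,1\}^{\mathcal X}$ there is $z\in\mathbb R^{\mathcal X}$ with*
$$
1/5\le s_xz_x\le1\qquad\text{for all }x\in\mathcal X,\tag{8}
$$
*such that some state in $\mathcal T_G(\eta^{-60})$ is within trace distance $O(\eta)$ of*
$$
\sum_{x\in\mathcal X}f_z(x)\,|x\rangle\langle x|,\qquad f_z(x)=\frac{e^{\delta z_x}}{\sum_ye^{\delta z_y}} .
$$

The construction has three parts. A chain of qubits decodes one real field into $K$ signs. A control qubit then reduces the amplitude of the decoded state to $\eta$. This hides the signs from the learner, although they still shift the energy through sufficiently strong couplings. Finally, an address $(a,b,k)$ selects one of $AB$ stored fields and one of its $K$ signs.

### 4.1. Proof of Proposition 4.1

We use the first-order Schrieffer–Wolff transformation [13] in the following form.

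**Lemma 4.2.** *Let $H_0$ and $V$ be Hermitian $D\times D$ matrices with $\|V\|\le v$. Let $P$ be the projection onto the lowest eigenspace of $H_0$, of dimension at least two. Suppose that all other eigenvalues of $H_0$ are higher by at least $\gamma$. Let $V_P$ be the compression of $V$ to the range of $P$.*

*(i) If $V_P$ has gap at least $\gamma'$ and $\zeta=v^2/(\gamma\gamma')\le1/12$, then $H_0+V$ has gap at least $\gamma'/2$. Its ground state is within $O(\zeta)$ of that of $V_P$.*

*(ii) Regarding $\rho_{V_P}$ as a state supported on the range of $P$,*
$$
\|\rho_{H_0+V}-\rho_{V_P}\|_1\le(2v+3v^2)/\gamma+2De^{2v-\gamma}.
$$

*Proof.* Shift $H_0$ so that $H_0P=0$. Let $P'=I-P$, and let $H_0^+$ be the pseudoinverse. The matrix $S=H_0^+VP-PVH_0^+$ is skew-Hermitian, has norm at most $v/\gamma$, and satisfies $[H_0,S]=P'VP+PVP'$. The last matrix has norm at most $v$.

For any $T$ and $u\ge0$ we have $\|e^{uS}Te^{-uS}-T\|\le2u\|S\|\|T\|$. We also have $e^SH_0e^{-S}=H_0-\int_0^1e^{uS}[H_0,S]e^{-uS}du$. Hence
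$$
\|e^S(H_0+V)e^{-S}-H_1\|\le3v^2/\gamma,\qquad H_1=H_0+PVP+P'VP',
$$
and $\|e^S-I\|\le v/\gamma$.

In (i), $\gamma'\le2v$, so $v/\gamma\le2\zeta\le1/6$. Thus the $P'$ block of $H_1$ lies above its $P$ block, and $H_1$ has the same ground state and gap as $V_P$. The error above is $3\zeta\gamma'\le\gamma'/4$, which proves (i).

For (ii), use (3) and note that the $P'$ block has weight at most $De^{2v-\gamma}$ in $\rho_{H_1}$. ∎

We now define the decoder. Let $J=2K-1$. On qubits $1,\dots,J$, set
$$
F_1=\theta I,\qquad F_{2k}=10Z_{2k-1},\qquad F_{2k+1}=10(2Z_{2k-1}-Z_{2k}),
$$
$$
C(\theta)=-\sum_{j=1}^Jr^j(F_jZ_j+X_j).
$$
Here $r\le1/124$ is a small positive absolute constant. For $|\theta|\le2$ we have $\|F_j\|\le30$ and $\|C(\theta)\|\le1/2$.

**Lemma 4.3.** *If $r$ is small enough, then for every $K$ and $s\in\{-1,1\}^K$ there is $\theta\in[-2,2]$ such that $C(\theta)$ has gap at least $r^J$ and its ground state $\psi$ satisfies*
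$$
\psi(\mathbf 0)\ge200^{-J},\qquad 1/4\le s_k\langle Z_{2k-1}\rangle_\psi\le3/4\quad\text{for all }k\in[K].
$$

*Proof.* The one-qubit matrix $-(uZ+X)$ has gap at least $2$, and its ground state has $\langle Z\rangle=\varphi(u)$, where $\varphi(u)=u/\sqrt{1+u^2}$.

Fix $\theta\in[-2,2]$. Let $C_j$ be the sum of the first $j$ terms of $C(\theta)$, acting on $j$ qubits. We show by induction that $C_j$ has gap at least $r^j$, and we call its ground state $\psi_j$. The case $j=1$ is clear. For the step, apply Lemma 4.2(i) with $H_0=C_j\otimes I$, $\gamma=r^j$ and $v=31r^{j+1}$. The compression of the new term is
$$
-r^{j+1}\big(\langle F_{j+1}\rangle_{\psi_j}Z+X\big).
$$
So we may take $\gamma'=2r^{j+1}$, and then $\zeta=O(r)$. This gives the gap bound, and also
$$
\langle Z_{j+1}\rangle_{\psi_{j+1}}=\varphi(\langle F_{j+1}\rangle_{\psi_j})+O(r).\tag{9}
$$

Let $\psi=\psi_J$. The terms after the $j$th have total norm at most $62r^{j+1}$. Comparing energies shows that $\psi$ has squared norm at most $124r$ outside the lowest eigenspace of $C_j\otimes I$. Its reduced state on the first $j$ qubits is therefore within $O(\sqrt r)$ of $\psi_j$.

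Put $y_k(\theta)=\langle Z_{2k-1}\rangle_\psi$. This is continuous in $\theta$, since the gap is positive. By (9) and the preceding paragraph, for small $r$,
$$
|y_1-\varphi(\theta)|\le0.1,\qquad|y_{k+1}-\Phi(y_k)|\le0.1,\qquad\text{where }\Phi(y)=\varphi\big(20y-10\varphi(10y)\big).
$$
The function $\Phi$ is odd, with $\Phi(1/4)<-0.9$ and $\Phi(3/4)>0.9$.

Since $\varphi(2)>0.89$, the range of $y_1$ on $[-2,2]$ contains $[-3/4,3/4]$. Suppose that the range of $y_k$ on some closed interval contains $[-3/4,3/4]$. Then $y_k$ maps a closed subinterval exactly onto $s_k\cdot[1/4,3/4]$. On that subinterval, the range of $y_{k+1}$ again contains $[-3/4,3/4]$. Repeating this for $k=1,\dots,K$ gives the required $\theta$.

It remains to bound $\psi(\mathbf 0)$. By the Perron–Frobenius theorem, all entries of $\psi$ are positive. Let $U(x)$ be the diagonal of $C(\theta)$, and let $x^i$ be $x$ with bit $i$ flipped. The quantity
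$$
U(x)-\sum_ir^i\psi(x^i)/\psi(x)
$$
equals the least eigenvalue for every $x$. Fix $j$, and choose $x$ to maximize $\lambda=\psi(x^j)/\psi(x)$. For $i\ne j$, maximality gives $\psi((x^j)^i)/\psi(x^j)\le\psi(x^i)/\psi(x)$. Comparing the displayed quantity at $x$ and at $x^j$, we find
$$
r^j(\lambda-1/\lambda)\le U(x)-U(x^j)\le120r^j .
$$
Thus one flip changes $\psi$ by a factor of at most $121$. Some entry is at least $2^{-J/2}$, so every entry is at least $200^{-J}$. ∎

Fix this $r$, and take $c_0\le(r/200)^2$ sufficiently small. Then $r^J\psi(\mathbf 0)\ge\eta$. To hide the decoder, add a control qubit numbered $0$ and define
$$
W(\theta_1,\theta_2)=\eta^{-8}(I-N_0)\sum_{j=1}^JN_j+C(\theta_1)+\theta_2N_0-\eta^5X_0,
$$
$$
O_k=Z_{2k-1}-I+N_0 .
$$

**Lemma 4.4.** *For every $s\in\{-1,1\}^K$ there are $\theta_1,\theta_2\in[-2,2]$ such that $W(\theta_1,\theta_2)$ has gap at least $\eta^6$ and its ground state $\xi$ satisfies*
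$$
\|\xi-|\mathbf 0\rangle\|=O(\eta),\qquad
\tfrac14-O(\eta)\le s_k\eta^{-2}\langle O_k\rangle_\xi\le\tfrac34+O(\eta)\quad\text{for all }k.\tag{10}
$$

*Proof.* Take $\theta_1$ and $\psi$ from Lemma 4.3. Write $C=C(\theta_1)$, let $\lambda$ be its least eigenvalue, and let $\mu=\langle\mathbf 0|C|\mathbf 0\rangle$. Set
$$
\tau=\eta^5\psi(\mathbf 0)(\eta^{-1}-\eta),\qquad\theta_2=\mu-\lambda+\tau\in[0,2].
$$

The kernel of the first term of $W$ is spanned by $e=|\mathbf 0\rangle$ and the vectors in which qubit $0$ equals $1$. The compression of the other terms to this kernel is
$$
\mu I+\big[0\oplus(C-\lambda I)\big]+V',\tag{11}
$$
where $V'$ is the compression of $\tau N_0-\eta^5X_0$. In particular, $\|V'\|\le2\eta^4$.

The bracketed matrix has kernel spanned by $e$ and $e'=|1\rangle\otimes\psi$, and its other eigenvalues are at least $r^J$. In the basis $e,e'$, the compression of $V'$ is
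$$
\eta^5\psi(\mathbf 0)\begin{pmatrix}0&-1\\-1&\eta^{-1}-\eta\end{pmatrix}.
$$
This matrix has ground state proportional to $e+\eta e'$ and gap at least $\eta^4\psi(\mathbf 0)$.

Apply Lemma 4.2(i) to (11). Here $\zeta\le4\eta^3$, and the resulting gap is at least $\eta^5/2$. Apply it again to $W$, with $\gamma=\eta^{-8}$, $v=3$ and $\gamma'=\eta^5/2$. We find that $W$ has gap at least $\eta^5/4\ge\eta^6$, and that
$$
\xi=\frac{e+\eta e'}{\sqrt{1+\eta^2}}+O(\eta^3).
$$
Since $O_ke=0$ and $\langle O_k\rangle_{e'}=\langle Z_{2k-1}\rangle_\psi$, this proves (10). ∎

*Proof of Proposition 4.1.* We add address qubits and memory qubits to the hidden decoder.

*Addresses.* Encode $a\in[A]$ on a path of $A-1$ qubits by the string $1^{a-1}0^{A-a}$, as in [15]. Let $\nu_1,\dots,\nu_{A-1}$ be the projections $N_i$ of these qubits, and put $\nu_0=I$ and $\nu_A=0$. The matrices $\chi_a=\nu_{a-1}-\nu_a$ sum to $I$, and on valid strings $\chi_a$ is the indicator of the value $a$. The penalty $\sum_{a=1}^{A}(I-\nu_{a-1})\nu_a$ vanishes on valid strings and is at least $1$ on all others.

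Encode $b\in[B]$ and $k\in[K]$ in the same way, with indicators $\chi'_b$ and $\chi''_k$. Let $\Pi$ be the sum of the three penalties.

*Memory.* For each $(a,b)$, let $\theta_{ab1},\theta_{ab2}$ be the parameters given by Lemma 4.4 for the signs $(s_{abk})_{k\in[K]}$. For $l\in\{1,2\}$, define $u_{abl}>0$ by
$$
(1-\varphi(u_{abl}))/2=\eta^2(\theta_{abl}+3).
$$
Since $(1-\varphi(u))/2\le1/(4u^2)$ for $u>0$, we have $u_{abl}\le1/\eta$. Introduce $2B$ memory qubits, indexed by $(b,l)$, and set
$$
U_{bl}=\sum_au_{abl}\chi_a+\eta^{-6}(I-\chi'_b),\qquad
\Theta_l=\eta^{-2}\sum_bN_{bl}-3I,
$$
$$
\widehat H=-\eta^{-27}\sum_{b,l}(U_{bl}Z_{bl}+X_{bl})+\big[W(0,0)-r\Theta_1Z_1+\Theta_2N_0\big].\tag{12}
$$
The bracket is $W$ with the matrices $\Theta_1,\Theta_2$ substituted for its parameters. Its norm is $O(\eta^{-9})$.

The matrix $\widehat H$ is block diagonal with respect to the address qubits. Its block at a valid address $(a,b,k)$ does not depend on $k$; call it $H_{ab}$. In this block, the first sum in (12) has a product ground state on the memory qubits, with gap at least $\eta^{-27}$. In that product state,
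$$
\langle N_{bl}\rangle=\eta^2(\theta_{abl}+3),\qquad\langle N_{b'l}\rangle\le\eta^{12}\quad(b'\ne b).
$$
So it is within $O(\eta)$ of $|\mathbf 0\rangle$, and it has $\langle\Theta_l\rangle=\theta_{abl}+O(\eta^9)$.

The compression of the bracket is therefore within $O(\eta^9)$ of $W(\theta_{ab1},\theta_{ab2})$. It has gap at least $\eta^6/2$, and its ground state is within $O(\eta^3)$ of the one in Lemma 4.4. Now Lemma 4.2(i) applies with $\zeta=O(\eta^{-18+27-6})=O(\eta^3)$. Hence $H_{ab}$ has gap at least $\eta^7$, and its ground state $\xi_{ab}$ satisfies (10) with the signs $s_{abk}$. For small $c_0$, the numbers
$$
z_{abk}=\eta^{-2}\langle O_k\rangle_{\xi_{ab}}
$$
satisfy (8).

*The full model.* Let $\lambda_{ab}$ be the least eigenvalue of $H_{ab}$. Since it does not depend on $k$, it can be cancelled exactly by two-body terms. Put
$$
H_0=\eta^{-37}\Pi+\widehat H-\sum_{a,b}\lambda_{ab}\chi_a\chi'_b .\tag{13}
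$$
We have $\|\widehat H\|=O(\eta^{-34})$, and the last sum has norm $O(\eta^{-36})$. Thus the kernel of $H_0$ is spanned by the vectors $|a,b,k\rangle\otimes\xi_{ab}$, and all its other eigenvalues are at least $\eta^7$. Let
$$
V=-\delta\eta^{-2}\sum_k\chi''_kO_k=-\delta\eta^{-2}\Big(\sum_k\chi''_kZ_{2k-1}-I+N_0\Big).\tag{14}
$$
Then $\|V\|\le\eta^{-3}$, and the compression of $V$ to this kernel is diagonal, with entries $-\delta z_{abk}$.

Our Hamiltonian is $H=\eta^{-14}H_0+V$. Apply Lemma 4.2(ii) with $\gamma=\eta^{-7}$, $v=\eta^{-3}$ and $D\le2^{7/\eta}$. It shows that $\rho_H$ is within $O(\eta)$ of the mixture of the vectors $|a,b,k\rangle\otimes\xi_{ab}$ with weights $f_z(a,b,k)$. Replacing each $\xi_{ab}$ by $|\mathbf 0\rangle$ costs another $O(\eta)$.

Up to a multiple of $I$, the matrix $H$ is a transverse-field Ising Hamiltonian. Its coefficients are at most $\|H\|\le\eta^{-60}$ in absolute value, and it uses at most $A+3B+3K$ qubits. Its edges lie in the following list, which does not depend on $s$, $\delta$ or $\eta$:

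- at most $A+B+K$ on the address paths;
- at most $AB$ between the first two address paths;
- at most $2AB+4B$ between addresses and memory;
- $2B$ from memory to the qubits $0$ and $1$;
- at most $5K$ among the qubits $0,\dots,J$;
- at most $2K$ between the third address path and the decoder.

The total is at most $11AB+8K$. ∎

### 4.2. Proof of the lower bounds in Theorems 1.1(i) and 1.3 and Corollary 1.5

A two-point comparison of the Hamiltonians $\pm cZ_1/\sqrt n$ gives a lower bound of order $1/\sqrt n$ on every graph. We may therefore assume that $d$ exceeds a large constant.

**Lemma 4.5.** *In the setting of Proposition 4.1, suppose that $q=ABK\ge c_1$ and $\eta\le c_2/n^2$. Then*
$$
\mathcal R_n(\mathcal T_G(\eta^{-60}))\ge c_3\min\{1,\sqrt{q/n}\}.
$$
*The same bound holds for the measured distributions.*

*Proof.* Let $\mathcal S$ be the set in Lemma 2.3, and let $z,z'$ correspond to distinct members of $\mathcal S$. By (8), $z_x-z'_x\ge2/5$ on at least $q/13$ coordinates, and $z_x-z'_x\le-2/5$ on at least $q/13$ others. So for every real $t$,
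$$
|z_x-z'_x-t|\ge2/5\quad\text{for at least }q/13\text{ values of }x.\tag{15}
$$

Up to an additive constant, $\log(f_z/f_{z'})$ equals $\delta(z-z')$. Both densities are at least $e^{-2}/q$, so (15) gives $\|f_z-f_{z'}\|_1=\Omega(\delta)$. The log-ratio lies in an interval of length $4\delta$, so Hoeffding's lemma bounds the KL-divergence by $2\delta^2$.

Take $\delta=c\min\{1,\sqrt{q/n}\}$ with $c$ small. By Lemma 2.2, these densities have minimax rate $\Omega(\delta)$. Passing to the actual Gibbs states, or to their diagonals, changes the rate by $O(n\eta)$. This is negligible when $c_2$ is small. ∎

For Theorem 1.3, we may assume that $\beta$ is finite, since $\beta=\infty$ can be replaced by a sufficiently large number. Choose
$$
\eta=\beta^{-1/60},\qquad A=B=\lfloor\sqrt m/10\rfloor,\qquad
K=\left\lfloor\min\left\{\frac d{10},\frac{\log\beta}{60\log(1/c_0)}\right\}\right\rfloor .
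$$
If $\beta\ge(dn)^c$ with $c$ large, then all the conditions on $\eta$ hold, and $q=\Omega(m\min\{d,\log(\beta dn)\})$.

The graph $G(A,B,K)$ has at most $d$ vertices and at most $m$ edges. Complete it to a graph with exactly these numbers, giving the new vertices and edges zero coefficients. This tensors every state with a fixed state and does not affect the rate. Lemma 4.5 now gives the lower bound in Theorem 1.3. The case $m=\binom d2$, $\beta=\infty$ gives those in Theorem 1.1(i) and Corollary 1.5. ∎

### 4.3. Proof of the lower bound in Theorem 1.1(ii)

We use minor embedding, a standard device in quantum annealing [17].

**Lemma 4.6.** *If $G'$ is a minor of $G$, then $\mathcal R_n(\mathcal T_{G'})\le\mathcal R_n(\mathcal T_G)$.*

*Proof.* Deletions are handled by zero coefficients. Suppose that $G'$ arises by contracting the edge $\{1,2\}$. Let $H'$ be a transverse-field Ising Hamiltonian on $G'$, with transverse field $g$ at the merged vertex. Let $\iota$ be the isometry that maps the value $|x\rangle$ of that vertex to $|xx\rangle$.

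Remove the term $gX$ from $H'$, and assign each remaining term at the merged vertex to a suitable endpoint in $G$. Call the result $H''$. With $\alpha=-g/2$, put
$$
B_t=t^2(I-Z_1Z_2)/2+t(X_1+\alpha X_2).
$$
On the two eigenspaces of $X_1X_2$, this acts as
$$
\begin{pmatrix}0&t(1\pm\alpha)\\t(1\pm\alpha)&t^2\end{pmatrix}.
$$
The upper eigenvalues are at least $t^2$. As $t\to\infty$, the lower ones tend to $-(1+\alpha^2)\pm g$, and their eigenvectors tend to $(|00\rangle\pm|11\rangle)/\sqrt2$.

Apply Lemma 4.2(ii), taking the upper spectral part of $B_t$ as $H_0$ and the lower part plus $H''$ as $V$. It gives $\rho_{B_t+H''}\to\iota\rho_{H'}\iota^*$. Hence the closure of $\mathcal T_G$ contains $\iota\mathcal T_{G'}\iota^*$. Since $\iota$ can be applied and undone by quantum channels, this class has the same rate as $\mathcal T_{G'}$. ∎

For $A\ge2$, the graph $G(A,1,K)$ is a minor of the grid with four rows and columns $2-A,\dots,3K$. Its vertices are represented by the following disjoint connected sets.

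| Vertex | Cells |
|---|---|
| memory qubit $(1,2)$ | row 1, columns $\le0$ |
| qubits of the first address | row 2, one column $\le0$ each, in order |
| memory qubit $(1,1)$ | row 3, columns $\le0$ |
| control qubit $0$ | row 1, columns $\ge1$ |
| decoder qubit $2k-1$ | row 2, column $3k-1$, and row 3, columns $3k-2,3k-1,3k$ |
| decoder qubit $2k$ | row 2, columns $3k,3k+1$ |
| qubit $k$ of the third address | row 4, columns $3k,3k+1,3k+2$ |

The second address has no qubits when $B=1$. Every pair of qubits coupled in (12)–(14) is represented by adjacent sets.

The $\ell\times\ell$ grid, in turn, has a four-row grid of length $\lfloor\ell/4\rfloor(\ell-8)$ as a minor. To see this, cut it into bands of four rows. Join consecutive bands by four nested turns, using the four outermost columns on alternating sides.

With $\ell=\sqrt d$, we can therefore take $A=K=\Omega(d)$. Lemmas 4.5 and 4.6, with $\eta$ sufficiently small, give the lower bound $\Omega(\min\{1,\sqrt{d^2/n}\})$. ∎

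### 4.4. Proof of the lower bound in Theorem 1.2

For bounded $d$, compare the ground states of $-\sum_iX_i\pm cZ_1/\sqrt n$. Otherwise take $A=B=K=\lfloor d/7\rfloor$ and $q=A^3$. Unused qubits are fixed by longitudinal fields.

Repeat the construction of Section 4.1 with another address encoding. On $A-1$ qubits, represent $a<A$ by a single $1$ in position $a$, and represent $A$ by the zero string. The indicators are $\chi_a=N_a$ for $a<A$ and $\chi_A=I-\sum_{a<A}N_a$. The penalty is $\sum_{a<a'<A}N_aN_{a'}$. The blocks at valid addresses are unchanged. With a sufficiently large penalty coefficient in (13), the matrix $H_0$ is again positive semidefinite, with kernel spanned by the vectors $|a,b,k\rangle\otimes\xi_{ab}$.

Consider the Hamiltonian
$$
tH_0+V-(A-1)^{-1/2}\sum_{i\text{ an address qubit}}X_i .\tag{16}
$$
Let $u\in\mathbb R^A$ be the uniform unit vector on the first $A-1$ coordinates, and let $e_A$ be the last basis vector. Let $L$ be the sum of the three copies of $-(ue_A^*+e_Au^*)$ acting on the three factors of $(\mathbb C^A)^{\otimes3}$. Then $L$ has spectrum in $[-3,3]$ and gap $1$. Its ground state is
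$$
\phi_0=\big((u+e_A)/\sqrt2\big)^{\otimes3},
$$
with eigenvalue $-3$ and all entries at least $(8q)^{-1/2}$.

Since $\xi_{ab}=|\mathbf 0\rangle+O(\eta)$, the compression of the last two terms of (16) to the kernel of $H_0$ is $L-\delta\operatorname{diag}(z)+o(1)$ as $\eta\to0$. Take $\delta=c\min\{1,\sqrt{q/n}\}$ with $c$ small, and let $\phi_s$ be the ground state of $L-\delta\operatorname{diag}(z)$. Choose $\eta$ small and then $t$ large. By Lemma 4.2(i), the Hamiltonian (16) then has a unique ground state arbitrarily close to $\phi_s\otimes|\mathbf 0\rangle$. It suffices to bound the rate of $\{\phi_s:s\in\mathcal S\}$ from below, using only (8).

First-order perturbation theory gives
$$
\phi_s=\phi_0+\delta(L+3I)^+\operatorname{diag}(z)\phi_0+O(\delta^2).
$$
For distinct $s,s'\in\mathcal S$, (15) implies
$$
\|\phi_s-\phi_{s'}\|\ge\frac\delta6\min_{\lambda\in\mathbb R}\|(\operatorname{diag}(z-z')-\lambda I)\phi_0\|-O(\delta^2)=\Omega(\delta).
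$$
These are real unit vectors with positive inner product, so their trace distance is also $\Omega(\delta)$.

In the state $\phi_s^{\otimes n}$, the expected number of factors orthogonal to $\phi_0$ is $O(n\delta^2)=O(c^2q)$. By Markov's inequality, $\phi_s^{\otimes n}$ is within trace distance $1/10$ of a symmetric unit tensor with at most $j=O(c^2q)$ such factors. These tensors lie in a fixed space of dimension at most $\binom{q+j}j$, which is at most $2^{q/22}$ for small $c$.

A measurement identifies a uniformly chosen member of a family of $M$ states in dimension $D'$ with probability at most $D'/M$. So no measurement identifies a uniform $s\in\mathcal S$ with probability above $2^{-q/22}+1/10\le1/2$. Together with the separation above, this shows that every estimator has risk $\Omega(\delta)$. ∎

## 5. Proof of the upper bound in Theorem 1.3

Fix a graph $G$ with $m\ge d$ edges, and let $p=3d+9m\le12m$. By Proposition 3.3, the class $\mathcal Q_G(\beta)$ has metric dimension $O(md)$ at every scale.

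If $\beta$ is finite, divide $[-\beta,\beta]^p$ into cells of side at most $2\varepsilon/p$. By (3), each cell contributes at most one member of an $\varepsilon$-separated set. Such a set therefore has at most $(1+p\beta/\varepsilon)^p$ elements. Hence the metric dimension is also $O(m\log(\beta dn))$ at every scale $\varepsilon\ge n^{-1/2}$.

There are at most $d^{2m}$ graphs with $m$ edges on $[d]$. Taking the union over them increases the metric dimension by at most $2m\log_2d$, which both bounds absorb. So $\mathcal Q_{d,m}(\beta)$ has metric dimension $O(m\min\{d,\log(\beta dn)\})$ at all these scales, and Theorem 3.1 completes the proof. ∎

## 6. Discussion

The following questions remain open.

1. *Other graphs.* The classical rate depends on the graph only through $m$ and $d$. We have found the quantum rate for complete graphs, for square grids, and for the worst graph with given $m\ge d$, but not for every graph. By Lemma 4.6, the rate of $\mathcal T_G$ is monotone under minors. Which graph parameter describes it? We do not know the answer for paths or trees.

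2. *Intermediate temperatures.* For $1\le\beta\le(dn)^c$, the upper bound in Theorem 1.3 is within a factor $O(\sqrt{\log(dn)})$ of the classical lower bound in [20]. At what value of $\beta$ does the quantum rate on the complete graph first exceed the classical one by an unbounded factor?

3. *Unentangled measurements.* Our lower bounds hold for all measurements, but our estimator measures many copies jointly. What is the minimax rate when the copies must be measured one at a time?

4. *Efficient estimators.* Our estimator comes from a minimax argument and is not computationally efficient. For which families of quantum Ising models can the optimal rate be reached in polynomial time, uniformly in the temperature?
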